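\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
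\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Singularities of Scorza correspondences]{Singularities of Scorza correspondences and a Petri theorem for spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Scorza correspondence of an even spin curve is the zero divisor of its Szeg\H{o} kernel. Analogues of higher order and of higher dimension were recently introduced by Ruggiero and by Agostini, Kummer and Park, and Ruggiero raised the problem of understanding their singularities. We solve this problem for the general even spin curve of any genus $g\geq 2$: the correspondences of higher order are smooth and irreducible, and those of higher dimension are irreducible and have the singularities of a generic determinant. Both statements come from a theorem of Gieseker--Petri type, which holds for all roots of pluricanonical bundles apart from two explicit families, where it is false. The same theorem describes the secant loci of a general paracanonical curve of any level.
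\end{abstract}

\maketitle

\section{Introduction}

A theta characteristic without sections is the source of several classical constructions in the geometry of curves. Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $\eta$ be a line bundle such that $\eta^{2}\cong K_C$ and $h^0(\eta)=0$. The Szeg\H{o} kernel of $\eta$ vanishes along the \emph{Scorza correspondence}
$$
\Gamma=\{(p,q)\in C\times C \ :\ h^0(\eta(p-q))>0\},
$$
for which we refer to \cite{DK}. Farkas and Verra proved in \cite{FV} that $\Gamma$ is smooth when $(C,\eta)$ is general.

Two generalizations of $\Gamma$ have appeared recently. Writing $C_k$ for the $k$-th symmetric product, they are
\begin{align*}
\Gamma^m&=\{(p,q)\in C\times C\ :\ h^0(\eta(mp-mq))>0\},\\
\Gamma_k&=\{(D,E)\in C_k\times C_k\ :\ h^0(\eta(D-E))>0\}.
\end{align*}
The divisors $\Gamma_k$ are the main tool in the construction, due to Agostini, Kummer and Park \cite{AKP}, of Ulrich sheaves on the higher secant varieties of a curve. The curves $\Gamma^m$, and the inverse images $\widetilde{\Gamma}_k\subset C^{2k}$ of the $\Gamma_k$, were introduced by Ruggiero \cite{Rug}. For a general $(C,\eta)$, she proves that $\Gamma^m$ is smooth away from $\Gamma^m\cap\Gamma^{m-1}$, and that the threefold $\widetilde{\Gamma}_2$ is smooth away from the locus where $h^0=2$. In the introduction of \cite{Rug} she proposes the further study of the singularities of the higher Scorza correspondences.

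In this paper we determine these singularities for a general $(C,\eta)$, for all $m$, $k$ and $g$. The varieties in question are pull-backs of the theta divisor along maps of the form $(x_1,\dots,x_n)\mapsto \eta(\sum a_ix_i)$. In the first part of the paper we prove that every such map is transverse to every Brill--Noether stratum, and in the second part we draw the geometric consequences. We now describe the results section by section.

In Section \ref{sec:roots} we fix the setting, which is wider than that of spin curves. A \emph{root} is a line bundle $\eta$ such that $\eta^N\cong K_C^M$ for some $N\geq 1$ and $M\in\Z$. Theta characteristics, higher spin structures, torsion line bundles and paracanonical bundles are all roots. We call a root \emph{exceptional} if it is a power of $K_C$, or the product of a power of $K_C$ and an odd theta characteristic.

Section \ref{sec:chains} contains the degeneration argument, whose outcome is the following

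\begin{theoremalpha}[= Theorem \ref{T:petri}]\label{T:A}
Let $(C,\eta)$ be a very general point of a component of the moduli stack of roots in genus $g\geq 2$. The following are equivalent.
\begin{enumerate}[(1)]
\item The root $\eta$ is not exceptional.
\item For all points $x_1,\dots,x_n\in C$ and all integers $a_1,\dots,a_n$, setting $L=\eta(\sum a_ix_i)$, the composition
$$
H^0(L)\otimes H^0(K_C\otimes L^{-1})\longrightarrow H^0(K_C)\longrightarrow \bigoplus_{i=1}^n K_C|_{x_i}
$$
is injective.
\end{enumerate}
In the non-exceptional case, the injectivity for fixed $a_1,\dots,a_n$ holds on a dense Zariski open subset of the component.
\end{theoremalpha}

Since every line bundle can be written as $\eta(\sum a_ix_i)$, condition (2) refines the Gieseker--Petri theorem \cite{Gie}. For a general $\eta$ in the Picard variety, the transversality that we need would follow from that theorem and from Kleiman's theorem on general translates \cite{Kle}. A root, however, cannot be moved, and the exceptional roots show that the conclusion can fail.

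Our proof is built on the proofs of the Gieseker--Petri theorem by Eisenbud and Harris \cite{EH} and by Welters \cite{Wel}. The idea of following the order of vanishing of a tensor along a chain of curves comes from the former, and the use of a chain of elliptic curves from the latter. The additional observation is that $\eta$ can be specialized so that, whenever $L$ is special on an elliptic component, one of the points $x_i$ is forced onto that component. There it detects the only tensor which the usual count of vanishing orders does not exclude.

In Section \ref{sec:BN} we translate Theorem \ref{T:A} into geometry. Fix non-zero integers $a_1,\dots,a_n$ and positive integers $k_1,\dots,k_n$ with sum $k$, and consider
$$
u\colon C_{k_1}\times\dots\times C_{k_n}\longrightarrow \Pic^d(C),\qquad (D_1,\dots,D_n)\mapsto \eta\Big(\sum a_iD_i\Big).
$$

\begin{theoremalpha}[= Theorem \ref{T:BN}]\label{T:B}
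Let $(C,\eta)$ be a general non-exceptional root. Let $r\geq 0$ be such that $c:=(r+1)(g-d+r)$ is positive, and set $Z^r=u^{-1}(W^r_d)$.
\begin{enumerate}[(1)]
\item The scheme $Z^r$ is non-empty if and only if $c\leq\min(k,g)$, and it is irreducible if $c<\min(k,g)$.
\item If it is non-empty, $Z^r$ is normal of pure dimension $k-c$, it has rational singularities, and its singular locus is $Z^{r+1}$.
\end{enumerate}
\end{theoremalpha}

Section \ref{sec:appl} contains the applications. In subsection \ref{S:scorza} we answer the question from which we started.

\begin{theoremalpha}[= Theorem \ref{T:scorza}]\label{T:C}
Let $m,k\geq 1$, and let $(C,\eta)$ be a general even spin curve of genus $g\geq 2$.
\begin{enumerate}[(1)]
\item The curve $\Gamma^m$ is smooth and irreducible.
\item The divisors $\Gamma_k$ and $\widetilde\Gamma_k$ are irreducible and normal, with rational singularities. Near a point where $h^0(\eta(D-E))=s$, they are analytically isomorphic to the product of a smooth germ and the hypersurface of singular $s\times s$ matrices. Such points exist if and only if $s^2\leq\min(2k,g)$.
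\item The singular locus of the threefold $\widetilde\Gamma_2$ consists of exactly $2g(g-1)(g-2)(g-3)$ ordinary double points.
\end{enumerate}
\end{theoremalpha}

The case $m=1$ of part (1) is the theorem of Farkas and Verra. The partial results of \cite{Rug} recalled above were obtained by a different method, based on an infinitesimal criterion of Fassina and Pirola \cite{FP}.

In subsection \ref{S:secant} we apply Theorem \ref{T:B} to the secant loci of a general paracanonical curve of level $\ell\geq 2$, obtaining their dimension, their singularities and their irreducibility (Theorem \ref{T:secant}). For $\ell=2$, the absence of unexpected secants was proved by Farkas and Lelli-Chiesa \cite{FLC} by means of Nikulin surfaces. For a general linear series on a general curve, the dimension of the secant loci was determined in \cite{Far}.

Our results concern the general point of the moduli stack. We do not describe the loci where transversality fails, nor the singularities of $Z^r$ for an exceptional root.

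\section{Roots of pluricanonical bundles}\label{sec:roots}

In this section we introduce the moduli of roots and the Petri condition, and we check that this condition is open. We work over $\C$, and $g\geq 2$ throughout.

\subsection{The moduli stack}

Let $N\geq 1$ and $M$ be integers such that $N$ divides $M(2g-2)$. A \textbf{root} of type $(N,M)$ on a smooth curve $C$ of genus $g$ is a class $\eta\in\Pic(C)$ such that $\eta^N\cong K_C^M$. The pairs $(C,\eta)$ form a stack $\cR_g^{N,M}$, which is finite and \'etale of degree $N^{2g}$ over $\cM_g$. In particular it is smooth, so its connected components are irreducible. By a \emph{general} root we mean a general point of one of these components.

\begin{definition}\label{D:exc}
A root $\eta$ is \emph{exceptional} if $\eta\cong K_C^j$ or $\eta\cong K_C^j\otimes\kappa$, where $j\in\Z$ and $\kappa$ is an odd theta characteristic.
\end{definition}

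The order of a torsion line bundle is locally constant in a family of $N$-torsion line bundles, and so is the parity in a family of theta characteristics \cite{Mum}. Hence either all the roots in a component are exceptional, or none is. We will need the following two results on connected components.

\begin{fact}\label{F:comp}
\noindent
\begin{enumerate}[(i)]
\item \label{F:comp1} For $\ell\geq 2$, the stack of pairs $(C,\tau)$, with $\tau\in\Pic^0(C)$ of order exactly $\ell$, is connected.
\item \label{F:comp2} Let $r\geq 2$ divide $2g-2$. The stack $\cR_g^{r,1}$ of pairs $(C,\sigma)$ with $\sigma^r\cong K_C$ is connected if $r$ is odd. If $r$ is even it has two components, distinguished by the parity of the theta characteristic $\sigma^{r/2}$.
\end{enumerate}
\end{fact}

Part \eqref{F:comp1} expresses the transitivity of $\mathrm{Sp}_{2g}(\Z)$ on the elements of order $\ell$ of $(\Z/\ell\Z)^{2g}$. For part \eqref{F:comp2}, see \cite{Jar}.

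\subsection{The Petri condition}

Let $a=(a_1,\dots,a_n)\in\Z^n$, with $n\geq 0$. Given $x=(x_1,\dots,x_n)\in C^n$, put $L=\eta(\sum a_ix_i)$, and let
\begin{equation}\label{E:mu}
\mu_x\colon H^0(L)\otimes H^0(K_C\otimes L^{-1})\longrightarrow \bigoplus_{i=1}^n K_C|_{x_i}
\end{equation}
be the multiplication of sections followed by evaluation at the points $x_i$. These points need not be distinct.

\begin{definition}\label{D:petri}
The pair $(C,\eta)$ is \emph{Petri of weight $a$} if $\mu_x$ is injective for every $x\in C^n$.
\end{definition}

For $n=0$ the condition reads $h^0(\eta)\,h^1(\eta)=0$. We use the same definition over any algebraically closed extension of $\C$.

\begin{lemma}\label{L:open}
For every $a\in\Z^n$, the pairs which are Petri of weight $a$ form an open substack of $\cR_g^{N,M}$.
\end{lemma}
\begin{proof}
The statement is \'etale local, so we may work with a family of curves $\cC\to T$ on which the root is represented by a line bundle. Let $S$ be the $n$-th fibre power of $\cC$ over $T$. The curve $\cC_S\to S$ carries tautological sections $x_i$, a line bundle $\cL=\eta(\sum a_ix_i)$, and its relative canonical bundle $\omega$.

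Locally on $S$, the derived push-forward of $\cL\boxtimes(\omega\otimes\cL^{-1})$ from $\cC_S\times_S\cC_S$ is represented, compatibly with base change, by a finite complex of vector bundles $G^0\to G^1\to\cdots$. The restriction to the sections $(x_i,x_i)$ is then represented by a map $G^0\to\bigoplus x_i^*\omega$. By the K\"unneth formula, the kernel of \eqref{E:mu} at a geometric point of $S$ is the kernel of the fibre of
$$
G^0\longrightarrow G^1\oplus\bigoplus_i x_i^*\omega .
$$
Thus the locus where $\mu_x$ is not injective is closed in $S$. Its image in $T$ is closed because $S\to T$ is proper.
\end{proof}

\begin{lemma}\label{L:exc}
For every exceptional root $(C,\eta)$ there is a weight for which $(C,\eta)$ is not Petri.
\end{lemma}
\begin{proof}
If $\eta\cong K_C^j$, let $x_1+\dots+x_{2g-2}$ be the divisor of a non-zero differential $\omega$, and take all the weights equal to $-j$. Then $L\cong\cO_C$, and $\mu_x(1\otimes\omega)=0$.

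If $\eta\cong K_C^j\otimes\kappa$ with $\kappa$ odd, let $x_1+\dots+x_{g-1}$ be the divisor of a non-zero section $s$ of $\kappa$, and take all the weights equal to $-2j$. Then $L\cong\kappa$, and $\mu_x(s\otimes s)=0$.
\end{proof}

\section{Chains of elliptic curves}\label{sec:chains}

This section is devoted to the proof of Theorem \ref{T:A}. In view of Lemma \ref{L:open}, we have to produce one Petri pair in each non-exceptional component.

\subsection{The degeneration}\label{S:degen}

For $j=1,\dots,g$, choose an elliptic curve $E_j$ and two points $P_j,Q_j\in E_j$ such that $P_j-Q_j$ is not torsion. The subgroup
$$
\Lambda_j=\langle\cO(P_j),\cO(Q_j)\rangle\subset\Pic(E_j)
$$
is then free of rank two. Identifying $Q_j$ with $P_{j+1}$ for $j<g$, we obtain a stable curve of genus $g$. Let $R=\C[[t]]$, with fraction field $F$ and valuation $v$, and let $\cC\to\Spec R$ be a smoothing of this curve with regular total space. We write $C_F$ for the generic fibre and $C_{\ov F}$ for the geometric generic fibre.

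We will allow ourselves to replace $F$ by a finite extension, and $\cC$ by the minimal resolution of its base change. This inserts a chain of smooth rational curves at each node. The special fibre is therefore always a reduced chain $Y_1\cup\dots\cup Y_\nu$, whose components are $E_1,\dots,E_g$, in this order, and possibly some rational curves in between. On $Y_h$ we mark two points $p_h$ and $q_h$, in such a way that $q_h=p_{h+1}$ are the nodes, $p_1=P_1$ and $q_\nu=Q_g$.

Let $L$ be a line bundle of degree $d$ on $C_F$. It extends to $\cC$, and two extensions differ by a divisor supported on the special fibre. Such a divisor restricts on $E_j$ to an element of $\Lambda_j$. Restricting any extension to $E_j$, we thus get well defined homomorphisms
$$
\spe_j\colon\Pic(C_F)\longrightarrow\Pic(E_j)/\Lambda_j,
$$
which are compatible with finite extensions of $F$. A point $x\in C_F(F)$ specializes to a smooth point $\ov x$ of the special fibre, because $\cC$ is regular, and
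\begin{equation}\label{E:sp-point}
\spe_j(\cO(x))=0\quad\text{unless}\quad \ov x\in E_j\setminus\{P_j,Q_j\}.
\end{equation}

For every $h$ there is an extension $\cL_h$ of $L$, unique up to isomorphism, which has degree $d$ on $Y_h$ and degree zero on the other components. It is called the \emph{$Y_h$-aspect} of $L$. We can take
\begin{equation}\label{E:twist}
\cL_{h+1}=\cL_h\big(-d(Y_{h+1}+\dots+Y_\nu)\big).
\end{equation}
A section of $\cL_h$ on the special fibre which vanishes on $Y_h$ is zero, for degree reasons. Hence the restriction
\begin{equation}\label{E:inj}
H^0(\cC,\cL_h)\otimes_R\C\longrightarrow H^0(Y_h,\cL_h|_{Y_h})
\end{equation}
is injective. By twisting the relative dualizing sheaf, one sees that the $E_j$-aspect of the canonical bundle restricts on $E_j$ to
\begin{equation}\label{E:can}
\cO_{E_j}\big((2j-2)P_j+(2g-2j)Q_j\big).
\end{equation}
In particular, $\spe_j(K_{C_F})=0$.

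\subsection{Multiplicities of a tensor}\label{S:mult}

Let $L$ be a line bundle on $C_F$, let $L'=K_{C_F}\otimes L^{-1}$, and fix a non-zero tensor
$$
\rho\in H^0(L)\otimes_F H^0(L').
$$
The degrees $d$ and $d'$ of $L$ and $L'$ are non-negative, and $d+d'=2g-2$. For each $h$, let $\rho_h$ be the multiple of $\rho$ by a power of $t$ which belongs to the lattice $H^0(\cL_h)\otimes_R H^0(\cL_h')$ and is not divisible by $t$ in it. By \eqref{E:inj}, it restricts to a non-zero section $\ov\rho_h$ of $\cL_h|_{Y_h}\boxtimes\cL_h'|_{Y_h}$ on the surface $Y_h\times Y_h$. We set
$$
m_h^-=\mult_{(p_h,p_h)}\ov\rho_h,\qquad m_h^+=\mult_{(q_h,q_h)}\ov\rho_h .
$$

Two complete flags in a vector space always admit a common adapted basis. So $H^0(\cL_h|_{Y_h})$ has a basis $\{s_\alpha\}$ whose elements have pairwise distinct orders at $p_h$, and also pairwise distinct orders at $q_h$. Choose a basis $\{s'_\beta\}$ of $H^0(\cL'_h|_{Y_h})$ with the same property. We say that $(\alpha,\beta)$ \emph{occurs} if $s_\alpha\otimes s'_\beta$ has a non-zero coefficient in $\ov\rho_h$. At each of the points $(p_h,p_h)$ and $(q_h,q_h)$, the initial forms of the sections $s_\alpha\boxtimes s'_\beta$ are pairwise distinct monomials, so they cannot cancel. Therefore
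\begin{equation}\label{E:occurs}
\dv(s_\alpha s'_\beta)\geq m_h^-\,p_h+m_h^+\,q_h\qquad\text{whenever $(\alpha,\beta)$ occurs.}
\end{equation}

The next lemma is a form of the basic estimate of \cite{EH}. We include a proof.

\begin{lemma}\label{L:node}
For every $h<\nu$ we have $m_{h+1}^-\geq 2g-2-m_h^+\geq m_h^-$.
\end{lemma}
\begin{proof}
The second inequality follows by taking degrees in \eqref{E:occurs}.

For the first one, write the completed local ring of $\cC$ at the node $q_h$ as $R[[z,w]]/(zw-t)$, where $z$ is a coordinate on $Y_h$ and $w$ is a coordinate on $Y_{h+1}$. Substituting $w=t/z$, an element of this ring is written uniquely as a formal series $\sum_{i\in\Z}c_iz^i$, with $c_i\in R$ and $v(c_i)\geq -i$. Its restriction to $Y_h$ is obtained by reducing the coefficients modulo $t$. The same holds with $w$ and $Y_{h+1}$ in place of $z$ and $Y_h$.

Choose local generators $e$ and $e'$ of $\cL_h$ and $\cL'_h$. Using the variables $z_1$ and $z_2$ on the two factors, we have
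$$
\rho_h=\sum_{i,j\in\Z}c_{ij}\,z_1^iz_2^j\; e\otimes e',\qquad c_{ij}\in R,
$$
and $m_h^+$ is the minimum of $i+j$ over the pairs with $v(c_{ij})=0$. By \eqref{E:twist}, local generators of $\cL_{h+1}$ and $\cL'_{h+1}$ are $f=z^de$ and $f'=z^{d'}e'$. If $\rho_{h+1}=t^\lambda\rho_h$, then
$$
\rho_{h+1}=\sum_{i,j\in\Z}t^{\lambda+i+j-(2g-2)}c_{ij}\,w_1^{d-i}w_2^{d'-j}\; f\otimes f'.
$$
All the coefficients of this series belong to $R$. Looking at a pair $(i,j)$ which computes $m_h^+$, we get $\lambda\geq 2g-2-m_h^+$. On the other hand, if the monomial $w_1^{d-i}w_2^{d'-j}$ survives modulo $t$, then its degree is
$$
2g-2-i-j=\lambda+v(c_{ij})\geq\lambda .
$$
Hence $m_{h+1}^-\geq\lambda\geq 2g-2-m_h^+$.
\end{proof}

We can now prove the key step.

\begin{proposition}\label{P:key}
Let $\eta$ be a line bundle on $C_F$ such that $\spe_j(\eta)\neq 0$ for $j=1,\dots,g$. Then $(C_{\ov F},\eta)$ is Petri of every weight.
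\end{proposition}
\begin{proof}
Suppose that $\mu_x(\rho)=0$ for some weight $a$, some $x\in C_{\ov F}^n$ and some tensor $\rho\neq 0$. After a finite extension, we may assume that the points $x_i$ and the tensor $\rho$ are defined over $F$. We use the notation above, with $L=\eta(\sum a_ix_i)$.

\medskip
\noindent\emph{Claim: if $Y_h=E_j$ and $m_h^-\geq 2j-2$, then $m_h^+\leq 2g-2j-2$.}
\medskip

Assume on the contrary that $m_h^+\geq 2g-2j-1$, and let $(\alpha,\beta)$ be a pair which occurs. By \eqref{E:occurs}, the divisor
$$
\dv(s_\alpha s'_\beta)-(2j-2)P_j-(2g-2j-1)Q_j
$$
is effective. Since $\cL_h\otimes\cL'_h$ is the $E_j$-aspect of the canonical bundle, \eqref{E:can} shows that this divisor is linearly equivalent to $Q_j$. As $E_j$ has genus one, it is equal to $Q_j$. In particular, $s_\alpha$ and $s'_\beta$ have no zeros outside $\{P_j,Q_j\}$. This has two consequences.

First, a linear equivalence class on $E_j$ contains at most one divisor supported on $\{P_j,Q_j\}$, because $P_j-Q_j$ is not torsion. So exactly one pair $(\alpha,\beta)$ occurs. Let $\omega\in H^0(\cC,\cL_h\otimes\cL'_h)$ be the image of $\rho_h$ under multiplication. Its restriction to $E_j$ is a non-zero multiple of $s_\alpha s'_\beta$, hence $\omega$ has no zeros on $E_j\setminus\{P_j,Q_j\}$.

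Secondly, $\cL_h|_{E_j}\cong\cO(\dv s_\alpha)$ belongs to $\Lambda_j$, so that
$$
0=\spe_j(L)=\spe_j(\eta)+\sum_i a_i\spe_j(\cO(x_i)).
$$
Since $\spe_j(\eta)\neq 0$, it follows from \eqref{E:sp-point} that some $x_i$ specializes to a point $\ov x_i\in E_j\setminus\{P_j,Q_j\}$.

Now $\mu_x(\rho)=0$ implies that $\omega$ vanishes at $x_i$, and therefore at $\ov x_i$. This contradiction proves the Claim.

\medskip

We deduce by induction on $j$ that $m_h^-\geq 2j-2$ when $Y_h=E_j$. For $j=1$ there is nothing to prove. If the inequality holds for some $j<g$, then the Claim and Lemma \ref{L:node} give $m_{h+1}^-\geq 2j$. By Lemma \ref{L:node} again, this bound persists along the chain up to $E_{j+1}$.

Finally, the Claim applied to $Y_\nu=E_g$ gives $m_\nu^+\leq -2$, which is absurd.
\end{proof}

\subsection{The choice of the root}\label{S:choice}

In this subsection the special fibre is $E_1\cup\dots\cup E_g$, with no rational components. We begin by describing the roots of type $(N,M)$ on $C_{\ov F}$.

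Let $\mathcal K$ be the $E_1$-aspect of the canonical bundle. The degree of $\mathcal K^M$ on each component is divisible by $N$. The Picard group of the special fibre is $\prod_j\Pic(E_j)$, so the $N$-th roots of $\mathcal K^M$ on the special fibre are the $N^{2g}$ tuples
\begin{equation}\label{E:tuples}
(\eta_1,\dots,\eta_g),\qquad \eta_j\in\Pic(E_j),\qquad \eta_j^N\cong\mathcal K^M|_{E_j}.
\end{equation}
Since $R$ is complete and $N$ is invertible in it, each tuple lifts to an $N$-th root of $\mathcal K^M$ on $\cC$. Distinct tuples give distinct line bundles on $C_F$, by the uniqueness of the $E_1$-aspect, and hence on $C_{\ov F}$. By counting, we obtain in this way all the roots of type $(N,M)$ on $C_{\ov F}$. In particular they are all defined over $F$, and $\spe_j(\eta)$ is the class of $\eta_j$ modulo $\Lambda_j$.

\begin{proposition}\label{P:choice}
Every non-exceptional component $\cY$ of $\cR_g^{N,M}$ contains a point $(C_{\ov F},\eta)$ such that $\spe_j(\eta)\neq 0$ for all $j$.
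\end{proposition}
\begin{proof}
Write $M/N=b/r$ in lowest terms, with $r\geq 1$. For $(C,\eta)$ in $\cY$, the line bundle $\tau=\eta^r\otimes K_C^{-b}$ is torsion, and its order $\ell$ is constant on $\cY$.

Suppose first that $\ell\geq 2$. The map $\eta\mapsto\tau$ is a finite \'etale morphism over $\cM_g$ from $\cY$ to the stack of Fact \ref{F:comp}\eqref{F:comp1}, so it is surjective. Let $\tau$ be the line bundle on $C_F$ given by a tuple in which every $\tau_j$ has order $\ell$. Since $\Lambda_j$ is torsion free, $\spe_j(\tau)\neq 0$. If $(C_{\ov F},\eta)$ is a point of $\cY$ above $\tau$, then $r\spe_j(\eta)=\spe_j(\tau)\neq 0$ for all $j$, as required.

Suppose now that $\ell=1$. Choose integers $y,y'$ with $by+ry'=1$, and set $\sigma=\eta^y\otimes K_C^{y'}$. Then $\sigma^r\cong K_C$ and $\sigma^b\cong\eta$. As $\cY$ is not exceptional, we have $r\geq 2$, and $\sigma$ is even if $r=2$. The map $\eta\mapsto\sigma$ sends $\cY$ onto a component $\cY'$ of $\cR_g^{r,1}$, and $\spe_j(\sigma)=y\spe_j(\eta)$. It is thus enough to find in $\cY'$ a root $\sigma$ whose tuple satisfies $\sigma_j\notin\Lambda_j$ for all $j$. Let us call such a tuple \emph{good}.

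For each $j$ there are $r^2$ choices of $\sigma_j$ in \eqref{E:tuples}. Any two of them differ by a torsion element, so at most one lies in $\Lambda_j$. Hence good tuples exist. We now apply Fact \ref{F:comp}\eqref{F:comp2}.
\begin{itemize}
\item If $r$ is odd, then $\cY'=\cR_g^{r,1}$, and any good tuple will do.
\item If $r=2$, a good tuple gives a theta characteristic $\sigma$ with $h^0(\sigma)=0$, by the case $n=0$ of Proposition \ref{P:key}. So $\sigma$ is even, and it lies in $\cY'$.
\item If $r\geq 4$ is even, choose a theta characteristic $\kappa$ on $C_F$ having the parity which defines $\cY'$. For each $j$ there are $(r/2)^2\geq 4$ solutions of $\sigma_j^{r/2}\cong\kappa_j$, and at most one of them lies in $\Lambda_j$. So there is a good tuple with $\sigma^{r/2}\cong\kappa$, and it lies in $\cY'$. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{T:petri}
Let $\cY$ be a component of $\cR_g^{N,M}$.
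\begin{enumerate}[(i)]
\item If $\cY$ is not exceptional, then for every weight $a$ the pairs which are Petri of weight $a$ form a dense open substack of $\cY$. In particular, a very general point of $\cY$ is Petri of every weight.
\item If $\cY$ is exceptional, then no point of $\cY$ is Petri of every weight.
\end{enumerate}
\end{theorem}
\begin{proof}
The locus in (i) is open by Lemma \ref{L:open} and non-empty by Propositions \ref{P:key} and \ref{P:choice}. It is dense because $\cY$ is irreducible. The last assertion of (i) follows since there are countably many weights. Part (ii) is Lemma \ref{L:exc}.
\end{proof}

\section{Brill--Noether loci on symmetric products}\label{sec:BN}

In this section we prove Theorem \ref{T:B}. Fix non-zero integers $a_1,\dots,a_n$ and positive integers $k_1,\dots,k_n$. Given a root $(C,\eta)$, we set
$$
X=C_{k_1}\times\dots\times C_{k_n},\qquad k=\dim X=\sum k_i,\qquad d=\deg\eta+\sum a_ik_i,
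$$
and we consider the morphism
$$
u\colon X\longrightarrow\Pic^d(C),\qquad u(D_1,\dots,D_n)=\eta\Big(\sum a_iD_i\Big).
$$
For $r\geq 0$ we denote by $Z^r\subset X$ the scheme-theoretic inverse image of the Brill--Noether locus $W^r_d=\{L: h^0(L)\geq r+1\}$.

We will use the following standard results.

\begin{fact}\label{F:det}
\noindent
\begin{enumerate}[(i)]
\item \label{F:det1} \emph{(\cite[Chap.~II]{ACGH}, \cite[Sec.~6.1]{Wey})} Let $0\leq s<\min(p,q)$. The subscheme of the space $\Mat_{q\times p}$ of $q\times p$ matrices defined by the minors of order $s+1$ is a normal variety of codimension $(p-s)(q-s)$ with rational singularities. Its singular locus consists of the matrices of rank less than $s$.
\item \label{F:det2} \emph{(\cite{FL})} Let $\phi\colon G\to H$ be a map of vector bundles on an irreducible projective variety $Y$, with $G^\vee\otimes H$ ample. A degeneracy locus of $\phi$ of expected codimension $c$ is non-empty if $c\leq\dim Y$, and connected if $c<\dim Y$.
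\item \label{F:det3} \emph{(\cite[Chap.~VII]{ACGH})} If $g-d+r\geq 1$, then $W^r_d$ is a degeneracy locus, of expected codimension $c=(r+1)(g-d+r)$, of a map $G\to H$ of vector bundles on $\Pic^d(C)$ with $G^\vee\otimes H$ ample. Denoting by $\theta$ the class of the theta divisor, the Porteous class of this locus is
$$
\prod_{j=0}^r\frac{j!}{(g-d+r+j)!}\cdot\theta^c .
$$
\end{enumerate}
\end{fact}

Let $\xi=(D_1,\dots,D_n)$ be a point of $X$, and put $L=u(\xi)$, $p=h^0(L)$ and $q=h^1(L)$. On a neighborhood $U$ of $\xi$, the cohomology of the family of line bundles defined by $u$ is computed by a complex $\cO_U^p\to\cO_U^q$ whose differential vanishes at $\xi$. We regard this differential as a morphism
$$
\phi\colon U\longrightarrow\Mat_{q\times p},\qquad\phi(\xi)=0.
$$
On $U$, the scheme $Z^r$ is defined by the minors of order $p-r$ of $\phi$.

\begin{proposition}\label{P:local}
If $(C,\eta)$ is a general non-exceptional root, then for every $\xi\in X$ the morphism $\phi$ is smooth at $\xi$.
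\end{proposition}
\begin{proof}
By \cite[Chap.~IV, Sec.~4]{ACGH}, the differential of $\phi$ at $\xi$ is, up to sign, the composition of $du_\xi\colon T_\xi X\to H^1(\cO_C)$ with the cup product
$$
H^1(\cO_C)\longrightarrow\Hom(H^0(L),H^1(L)).
$$
The transpose of the cup product is the multiplication $H^0(L)\otimes H^0(K_C\otimes L^{-1})\to H^0(K_C)$. The transpose of $du_\xi$ is
\begin{equation}\label{E:codiff}
H^0(K_C)\longrightarrow\bigoplus_i H^0(K_C|_{D_i}),\qquad\omega\mapsto(a_i\,\omega|_{D_i})_i .
\end{equation}
Let $x\in C^k$ be a list of the points of $D_1,\dots,D_n$, with their multiplicities, and give the weight $a_i$ to the points of $D_i$. This weight does not depend on $\xi$. Since the $a_i$ are non-zero, the kernel of the transpose of $d\phi_\xi$ is contained in the kernel of $\mu_x$, which is zero by Theorem \ref{T:petri}. So $d\phi_\xi$ is surjective.
\end{proof}

\begin{theorem}\label{T:BN}
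Let $(C,\eta)$ be a general non-exceptional root. Let $r\geq 0$ be such that $g-d+r\geq 1$, and set $c=(r+1)(g-d+r)$.
\begin{enumerate}[(i)]
\item \label{T:BN1} If $Z^r$ is non-empty, it is normal of pure dimension $k-c$ and it has rational singularities. Its singular locus is $Z^{r+1}$.
\item \label{T:BN2} The scheme $Z^r$ is non-empty if and only if $c\leq\min(k,g)$, and it is irreducible if $c<\min(k,g)$.
\item \label{T:BN3} At the general point of each component of $Z^r$, the divisor $D_1+\dots+D_n$ is reduced.
\item \label{T:BN4} If $c=k\leq g$, then $Z^r$ consists of exactly
$$
\frac{g!\,k!}{(g-k)!}\ \prod_{i=1}^n\frac{a_i^{2k_i}}{k_i!}\ \prod_{j=0}^r\frac{j!}{(g-d+r+j)!}
$$
reduced points.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \eqref{T:BN1}: near a point $\xi\in Z^r$, the scheme $Z^r$ is the inverse image under $\phi$ of the matrices of rank at most $s=p-r-1$. We have $p-s=r+1$ and, by Riemann--Roch, $q-s=g-d+r$. The assertions follow from Fact \ref{F:det}\eqref{F:det1}, because $\phi$ is smooth at $\xi$ by Proposition \ref{P:local}.

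Part \eqref{T:BN2}: if $Z^r$ is non-empty, then $c\leq pq$ at any of its points. The surjection $d\phi_\xi$ has a source of dimension $k$ and factors through $H^1(\cO_C)$, so $c\leq pq\leq\min(k,g)$.

For the remaining assertions, let $X\to Y\to\Pic^d(C)$ be the Stein factorization of $u$. At a general point of $X$, the map \eqref{E:codiff} evaluates differentials at $k$ general points, hence it has rank $\min(k,g)$. So $Y$ is an irreducible projective variety of dimension $\min(k,g)$. The ample bundle of Fact \ref{F:det}\eqref{F:det3} remains ample on $Y$, since $Y\to\Pic^d(C)$ is finite. By Fact \ref{F:det}\eqref{F:det2}, the inverse image of $W^r_d$ in $Y$ is non-empty if $c\leq\min(k,g)$, and connected if the inequality is strict. The same is then true of $Z^r$, because $X\to Y$ is proper and surjective with connected fibres. A connected normal scheme is irreducible.

Part \eqref{T:BN3}: the locus where $\sum D_i$ is not reduced is the union of the images of finitely many finite maps $\iota\colon C^{k-1}\to X$, each obtained by making two of the $k$ points coincide. The composition $u\circ\iota$ has the same form as $u$, with two of the weights replaced by their sum. If this sum is zero, then $u\circ\iota$ is the projection onto $C^{k-2}$ followed by a map with non-zero weights (for $k=2$ this is the constant map with value $\eta$, which is covered by the case $n=0$). In either case part \eqref{T:BN1} gives $\dim\iota^{-1}(Z^r)\leq k-1-c$, so the image of $\iota$ contains no component of $Z^r$.

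Part \eqref{T:BN4}: by \eqref{T:BN1}, the scheme $Z^r$ is finite and reduced. Its cardinality is thus the degree of the pull-back of the Porteous class. Multiplication by $a_i$ on the Jacobian sends the homology class of $C$ to $a_i^2[C]$, and the $k$-th Pontryagin power of $[C]$ is $k!\,[W_k]$. Hence
$$
u_*[X]=k!\prod_i\frac{a_i^{2k_i}}{k_i!}\cdot[W_k].
$$
We conclude by Poincar\'e's formula, which gives $\theta^k\cdot[W_k]=g!/(g-k)!$.
\end{proof}

\section{Scorza correspondences and secant loci}\label{sec:appl}

\subsection{Scorza correspondences}\label{S:scorza}

An even theta characteristic $\eta$ is a non-exceptional root. The varieties $\Gamma^m$, $\Gamma_k$ and $\widetilde\Gamma_k$ of the introduction, with their scheme structures, are the pull-backs of the theta divisor $W^0_{g-1}$ along the maps
$$
\begin{aligned}
C\times C&\to\Pic^{g-1}(C), & (p,q)&\mapsto\eta(mp-mq),\\
C_k\times C_k&\to\Pic^{g-1}(C), & (D,E)&\mapsto\eta(D-E),\\
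C^{2k}&\to\Pic^{g-1}(C), & (p_1,\dots,p_k,q_1,\dots,q_k)&\mapsto\eta\Big(\sum p_i-\sum q_i\Big).
\end{aligned}
$$
In the last case we write $D=\sum p_i$ and $E=\sum q_i$. All three maps are of the form studied in Section \ref{sec:BN}, with sources of dimension $2$, $2k$ and $2k$. Since $d=g-1$, the locus $Z^{s-1}$ where $h^0\geq s$ has expected codimension $s^2$.

\begin{theorem}\label{T:scorza}
Let $m,k\geq 1$, and let $(C,\eta)$ be a general even spin curve of genus $g\geq 2$.
\begin{enumerate}[(i)]
\item \label{T:sc1} The curve $\Gamma^m$ is smooth and irreducible.
\item \label{T:sc2} The divisors $\Gamma_k$ and $\widetilde\Gamma_k$ are irreducible and normal, with rational singularities. At a point where $h^0(\eta(D-E))=s\geq 1$, their analytic germ is isomorphic to the germ at the origin of
$$
\{A\in\Mat_{s\times s}:\det A=0\}\times\C^{2k-s^2}.
$$
Such points exist if and only if $s^2\leq\min(2k,g)$. In particular, $\Gamma_k$ and $\widetilde\Gamma_k$ are smooth if and only if $k=1$ or $g\leq 3$.
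\item \label{T:sc3} The singular points of $\widetilde\Gamma_2$ and $\Gamma_2$ are ordinary double points. Their numbers are, respectively,
$$
2g(g-1)(g-2)(g-3)\qquad\text{and}\qquad\tfrac12\,g(g-1)(g-2)(g-3).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
In each case the variety is $Z^0$, for which $c=1$. Since the source has dimension at least $2$ and $g\geq 2$, Theorem \ref{T:BN} shows that it is irreducible and normal, with rational singularities. A normal curve is smooth, which proves \eqref{T:sc1}.

At a point where $h^0=s$, the divisor has local equation $\det\phi=0$, and $\phi$ is a smooth morphism to $\Mat_{s\times s}$ by Proposition \ref{P:local}. This gives the local model in \eqref{T:sc2}. The points where $h^0=s$ form the smooth locus of $Z^{s-1}$, by Theorem \ref{T:BN}\eqref{T:BN1}. By Theorem \ref{T:BN}\eqref{T:BN2}, they exist if and only if $s^2\leq\min(2k,g)$.

For $k=2$ we have $s\leq 2$, and the determinant of a generic $2\times 2$ matrix is a non-degenerate quadratic form. So the singular points are ordinary double points. There are none if $g\leq 3$, in agreement with the formulas. If $g\geq 4$, Theorem \ref{T:BN}\eqref{T:BN4} with $r=1$ gives
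$$
\frac{g!\,4!}{(g-4)!}\cdot\frac{1}{2!\,3!}=2g(g-1)(g-2)(g-3)
$$
points on $C^4$, and this number divided by $2!\,2!$ on $C_2\times C_2$.
\end{proof}

\begin{remark}
The arithmetic genus of $\Gamma^m$ is computed in \cite{Rug} to be $(m^4+2m^2)g(g-1)+1$. By Theorem \ref{T:scorza}\eqref{T:sc1}, for every $m$ the assignment $(C,\eta)\mapsto\Gamma^m$ defines a rational map from the moduli space of even spin curves to the moduli space of smooth curves of that genus.
\end{remark}

Let us rephrase the result in terms of the Szeg\H{o} kernel. If $h^0(\eta)=0$, this is the unique section $S$ of $(\eta\boxtimes\eta)(\Delta)$ on $C\times C$ with residue $1$ along the diagonal $\Delta$, see \cite{Fay} or \cite{BZB}.

\begin{corollary}\label{C:szego}
Let $k\geq 1$, and let $(C,\eta)$ be a general even spin curve. As $p_1,\dots,p_k,q_1,\dots,q_k$ range over the $2k$-tuples of distinct points of $C$, the minimal rank of the matrix $\big(S(p_i,q_j)\big)$ is
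$$
k-\Big\lfloor\sqrt{\min(2k,g)}\Big\rfloor .
$$
\end{corollary}
\begin{proof}
The section $S(p_i,-)$ of $\eta$ has a simple pole at $p_i$ and no other pole. Since $h^0(\eta(D))=k$, these $k$ sections form a basis of $H^0(\eta(D))$. Our matrix represents the evaluation of this basis on $E$, so its corank is $h^0(\eta(D-E))$. The largest value of this number is $\lfloor\sqrt{\min(2k,g)}\rfloor$, by Theorem \ref{T:scorza}\eqref{T:sc2}. It is attained at distinct points by Theorem \ref{T:BN}\eqref{T:BN3}.
\end{proof}

\subsection{Secant loci of paracanonical curves}\label{S:secant}

Let $\tau\in\Pic^0(C)$ have order $\ell\geq 2$, and let $\eta=K_C\otimes\tau$ be the associated paracanonical bundle, so that $h^0(\eta)=g-1$ and $h^1(\eta)=0$. For $1\leq f\leq e$, the \emph{secant locus} $V_e^{e-f}(\eta)\subset C_e$ is the determinantal scheme of the divisors $D$ such that the evaluation map
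\begin{equation}\label{E:ev}
H^0(\eta)\longrightarrow H^0(\eta|_D)
\end{equation}
has rank at most $e-f$.

\begin{theorem}\label{T:secant}
Let $(C,\tau)$ be a general curve of genus $g\geq 2$ with a point of order $\ell\geq 2$. Assume that $c=f(g-1-e+f)$ is positive. Then $V_e^{e-f}(K_C\otimes\tau)$ is non-empty if and only if $c\leq\min(e,g)$. In this case it is normal of pure dimension $e-c$, it has rational singularities, and it is singular exactly where \eqref{E:ev} has rank less than $e-f$. It is irreducible if $c<\min(e,g)$.
\end{theorem}
\begin{proof}
The bundle $\eta$ is a non-exceptional root of type $(\ell,\ell)$. Since $h^1(\eta)=0$, the map \eqref{E:ev}, viewed as a complex of vector bundles on $C_e$, computes the cohomology of $\eta(-D)$ compatibly with base change. Hence $V_e^{e-f}(\eta)$ is the scheme $Z^r$ attached to $u(D)=\eta(-D)$, with $d=2g-2-e$ and $r+1=g-1-e+f$. We have $g-d+r=f$, and Theorem \ref{T:BN} applies.
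\end{proof}

\begin{remark}
Take $g=5$, $e=4$ and $f=2$. Theorem \ref{T:BN}\eqref{T:BN4} shows that, for every level $\ell\geq 2$, the scheme of four-secant lines of a general paracanonical curve of degree $8$ in $\mathbb P^3$ consists of $5!/12=10$ reduced points. This is the number predicted by Cayley's formula.
\end{remark}

\end{document}
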